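# AUXILIARY EQUATIONS FOR THE VANISHING VISCOSITY LIMIT OF DEGENERATE QUASILINEAR PDES IN BOUNDED DOMAINS

Claude

*Autonomous unpublished manuscript*

We prove that the viscous approximation of a scalar conservation law with nonhomogeneous Dirichlet data converges in $L^1$ at the optimal rate $\nu^{1/2}$, in every dimension and every bounded Lipschitz domain. The best general rate previously known was $\nu^{1/3}$. The proof allows an anisotropic degenerate diffusion, for which it also gives existence, uniqueness and $BV$ bounds. Its treatment of second-order terms is in the spirit of Delarue's "auxiliary SDEs".

## 1. Introduction and assumptions.

1.1. *Objective and outline.* Let $\Omega\subset\mathbb R^d$ be a bounded domain and let $T>0$. We ask how fast the solution $u^\nu$ of

$$
\mathcal E(\nu)\qquad
\begin{cases}
\partial_tu+\operatorname{div}f(u)=\operatorname{div}(a(u)\nabla u)+\nu\Delta u&\text{in }]0,T[\times\Omega,\\
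u=b&\text{on }]0,T[\times\partial\Omega,\\
u(0,\cdot)=u_0,
\end{cases}
$$

converges as $\nu\to0$. The matrix $a=\sigma\sigma^*$ may degenerate in any direction and on any set of values. When $\sigma=0$, the limit is a scalar conservation law, with the boundary condition of Bardos, le Roux and Nédélec (1979) and Otto (1996).

In the whole space, the $L^1$ error is $O(\nu^{1/2})$ for $BV$ data. This is due to Kuznetsov (1976) when $\sigma=0$. For degenerate diffusions, see Cockburn and Gripenberg (1999) and Chen and Karlsen (2006).

In a bounded domain, the known rates are weaker. For $\sigma=0$, with smooth domain and data, Droniou, Imbert and Vovelle (2004) obtain $O(\nu^{1/3})$. For a class of isotropic degenerate equations, Eymard, Gallouët and Herbin (2002) obtain $O(\nu^{1/5})$. To our knowledge, it has remained open whether Kuznetsov's rate holds in the presence of a boundary. We show that it does.

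When $\sigma\ne0$, even the well-posedness of $\mathcal E(0)$ is delicate. The isotropic case is treated by Carrillo (1999), Mascia, Porretta and Terracina (2002) and Michel and Vovelle (2003). For anisotropic diffusions, Chen and Perthame (2003) solve the Cauchy problem. Li and Wang (2012) consider homogeneous boundary data, Kobayasi and Ohwa (2012) rectangles, and Frid and Li (2017) a special class of equations on product domains. We do not know an earlier result covering general matrices $a(u)$, general Lipschitz domains and nonhomogeneous data together. Our proof gives one for smooth boundary data, without using traces of the solution.

Our treatment of second-order terms is in the spirit of Delarue (2004), Sections 3.4 and 3.5. There, a regularized limit solution has a uniformly bounded gradient, but the direct error estimate involves its uncontrolled Hessian. Delarue therefore evaluates it along an auxiliary SDE, driven by the same noise, whose diffusion coefficient is chosen to remove the offending term. Only gradient bounds are needed to pay for the change.

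We apply a similar principle to second-order terms. The proof has three steps:

1. We introduce smooth auxiliary equations with two absorbing boundaries, one for values above $b$ and one for values below $b$.
2. We move these boundaries in opposite directions by $O(s)$. The resulting solutions can be compared with any entropy solution without a boundary term.
3. We show that this displacement costs only $O(s)$ in $L^1$. The main new tool is a norm on gradients that turns the absorption term into an exact derivative.

Several ingredients are classical. The $L^1$ form of the coupling by a common noise (Section 4.3) is the doubling computation of Chen and Perthame (2003) and Chen and Karlsen (2006). The interior part of our gradient estimate follows Vol'pert and Hudjaev (1969). Displacing the data before mollifying is akin to the "shaking" of Krylov (2000), and norms with flat faces adapted to a boundary appear in Dupuis and Ishii (1991).

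Section 2 states preliminary results, which are proved in the Appendices. Section 3 explains the strategy and Section 4 carries it out.

1.2. *Notation and assumption.*

**Notation.**

1. The matrix $\sigma(\xi)$ has size $d\times m$ and columns $\sigma_l(\xi)$. Matrices with different numbers of columns are compared in operator norm after adding zero columns.
2. For a matrix field $B$, we write $\nabla^2:B=\sum_{j,k}\partial_j\partial_kB_{jk}$.
3. $D$ is the signed distance to $\partial\Omega$, negative in $\Omega$.
4. $\mathrm{TV}$ is the total variation in $\Omega$. We set $K_0=1+\mathrm{TV}(u_0)$ and extend $u_0$ by zero outside $\Omega$.

ASSUMPTION $(\mathcal H)$. There is a constant $\Lambda$ such that:

$(\mathcal H.1)$ $\Omega$ is bounded and lies locally above the graph of a Lipschitz function.

$(\mathcal H.2)$ $\|f'\|_{W^{1,\infty}(\mathbb R)}+\|\sigma\|_{W^{2,\infty}(\mathbb R)}\le\Lambda$.

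$(\mathcal H.3)$ $\|b\|_{W^{2,\infty}(\mathbb R\times\mathbb R^d)}\le\Lambda$. Unless $\sigma\equiv0$, also $\|\nabla_x^3b\|_\infty\le\Lambda$.

$(\mathcal H.4)$ $\|u_0\|_\infty\le\Lambda$.

No compatibility between $u_0$ and $b$ is required. Constants denoted by $C$ depend only on $\Omega$, $T$, $\Lambda$ and $m$.

The next definition makes sense for any bounded open set $O$, with $f\in C^1$ and with $\sigma$ and $b$ continuous. Set $Q=]0,T[\times O$. A pair $(k,\varphi)\in\mathbb R\times C_c^\infty([0,T[\times\mathbb R^d)$ is *admissible* if $k>b$ on $([0,T]\times\partial O)\cap\operatorname{supp}\varphi$.

DEFINITION 1.1. A function $u\in L^\infty(Q)$ is an *entropy subsolution* if there is $X\in L^2(Q;\mathbb R^m)$ such that the following holds for every admissible $(k,\varphi)$.

(i) For every continuous $\psi$ vanishing on $]-\infty,k]$,
$$
\int_Q\psi(u)X\varphi=-\int_Q\Big(\int_k^u\psi\sigma^*\Big)\nabla\varphi .
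$$

(ii) If $\varphi\ge0$, then for every convex $\eta\in C^2$ vanishing on $]-\infty,k]$,
$$
\int_Q\Big[\eta(u)\partial_t\varphi+\Big(\int_k^u\eta'f'\Big)\cdot\nabla\varphi+\Big(\int_k^u\eta'a\Big):\nabla^2\varphi\Big]+\int_O\eta(u_0)\varphi(0)\ge\int_Q\eta''(u)|X|^2\varphi .
$$

*Supersolutions* are defined likewise, with $k<b$ and with $\psi,\eta$ vanishing on $[k,+\infty[$. An *entropy solution* is both a subsolution and a supersolution.

For test functions supported away from $\partial O$, this is the definition of Chen and Perthame (2003), with $X=\sigma^*(u)\nabla u$. The use of one-sided entropies at the boundary follows Carrillo (1999).

1.3. *Precise statement of the results.*

THEOREM (VV). *Assume $(\mathcal H)$.*

1. *$\mathcal E(0)$ has a unique entropy solution $u$, and $u^\nu\to u$ in $C([0,T];L^1(\Omega))$. Two solutions with the same boundary datum satisfy*
$$\int_\Omega(u^1-u^2)^+(t)\le\int_\Omega(u_0^1-u_0^2)^+.$$
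2. *If $u_0\in BV(\Omega)$, then $\sup_{t\le T}\mathrm{TV}(u(t))\le CK_0$ and, for every $\nu>0$,*
$$
\sup_{0\le t\le T}\|u^\nu(t)-u(t)\|_{L^1(\Omega)}\le CK_0\sqrt\nu .
$$
3. *The exponent $1/2$ is optimal.*

When $\sigma=0$ and the domain is smooth, $u$ is the solution of Bardos, le Roux and Nédélec and of Otto, since theirs is also the limit of $u^\nu$.

The viscosity is one instance of a general perturbation. We call $(O,\tilde f,\tilde\sigma,\tilde b)$ an *$s$-perturbation* if $O$ is open, $\tilde f\in C^1$, $\tilde\sigma$ and $\tilde b$ are continuous, and
$$
\{D<-s\}\subset O\subset\{D<s\},\qquad \|\tilde f'-f'\|_\infty\le s,\qquad\|\tilde\sigma-\sigma\|_\infty\le s,
$$
$$
|\tilde b-b|\le s\quad\text{on }[0,T]\times\partial O .
$$
Thus $\mathcal E(\nu)$ is a $\sqrt\nu$-perturbation, with $\tilde\sigma=(\sigma,\sqrt\nu I)$.

THEOREM (CD). *Assume $(\mathcal H)$ and $u_0\in BV(\Omega)$. There is $s_0>0$, depending only on $\Omega$ and $\Lambda$, with the following property. If $0<s\le s_0$ and $v$ is an entropy solution of an $s$-perturbation, with initial datum $v_0$, then for a.e. $t$,*
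$$
\|v(t)-u(t)\|_{L^1(O\cap\Omega)}\le\|v_0-u_0\|_{L^1(O)}+CK_0s .
$$

For constant $b$, Section 4.6 weakens $(\mathcal H.2)$ to uniform continuity. We do not treat rough boundary data or coefficients depending on $(t,x)$.

## 2. Preliminary results.

2.1. *A transversal vector field.*

LEMMA 2.1. *There are $r_0\in]0,1[$ and $\zeta\in C_c^\infty(\{D<1\};\mathbb R^d)$ such that $\zeta\cdot\nabla D\ge3$ a.e. in $\{|D|<r_0\}$. Moreover, $|\{|D|\le r\}|\le Cr$ for $r\le1$.*

2.2. *A norm with two flat faces.* Fix a smooth, even, convex function $J$ with $J(y)=|y|$ for $|y|\ge1$. For $V=(G,z,\gamma)\in\mathbb R^d\times\mathbb R\times\mathbb R$, set
$$
N(x,V)=|V|\,J\Big(\frac{\zeta(x)\cdot G}{|V|}\Big),\qquad N(x,0)=0 .
$$

LEMMA 2.2. *$N(x,\cdot)$ is a norm, and $N$ is smooth for $V\ne0$, with*
$$
C^{-1}|V|\le N,\quad N+|N_x|+|N_{xx}|\le C|V|,\quad |N_V|+|N_{xV}|\le C,\quad |N_{VV}|\le C/|V|. \tag{2.1}
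$$
*Furthermore,*
$$
N(x,V)\ge|\zeta(x)\cdot G|,\quad\text{with equality if }|\zeta(x)\cdot G|\ge|V|. \tag{2.2}
$$

2.3. *The viscous problems.*

LEMMA 2.3. *For $\nu>0$, $\mathcal E(\nu)$ has a weak solution $u^\nu\in C([0,T];L^2(\Omega))$ with $u^\nu-b\in L^2(0,T;H_0^1(\Omega))$ and $|u^\nu|\le\Lambda$. It is an entropy solution for the matrix $(\sigma,\sqrt\nu I)$, with*
$$X^\nu=(\sigma^*(u^\nu)\nabla u^\nu,\sqrt\nu\,\nabla u^\nu).$$
*The family $(X^\nu)_{\nu\le1}$ is bounded in $L^2$.*

## 3. Strategy to prove the error estimate.

Until the end of Section 4.4, we assume $u_0\in BV(\Omega)$ and fix a small $s>0$.

3.1. *Why the direct comparison fails.* This subsection is only motivation. Kuznetsov's method compares $u^\nu(t,x)$ with $u(t,y)$ for $|x-y|\le s$, at an interior cost of order $s+\nu/s$. At the boundary, it leaves the flux
$$
\mathbf 1_{\{b(t,x)>u(t,y)\}}\big[(f(b(t,x))-f(u(t,y)))\cdot n-\nu\partial_nu^\nu(t,x)\big].
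$$
This term is of order one and has no sign. In addition, $u(t,y)$ is undefined for $y\notin\Omega$.

We change the comparison function so that the term disappears. We need a supersolution that extends beyond $\partial\Omega$ and exceeds $b$ on both sides of it. We obtain one by filling any deficit below $b$ from slightly inside $\Omega$ outward, while removing any excess above $b$ only from slightly outside $\Omega$ outward.

3.2. *Regularization of the data.* Embed $\{D<3\}$ in a flat torus $\mathbb T$. Replace $D$ by $\min(D,1)$, and multiply $b$ by a fixed cutoff equal to one on $\{D\le1\}$, so that both are functions on $\mathbb T$. Let $L\le C$ bound the Lipschitz constant of $b$, and set $M=5+2L$.

Let $\omega\ge0$ be a standard mollifier on $\mathbb R^d$ of radius $s$. Let $f_s$, $b_s$, $D_s$ and $\hat\sigma_s$ be mollifications of $f$, $b$, $D$ and $\sigma$ at radius $s$. Set
$$
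\sigma_s=(\hat\sigma_s,sI),\qquad a_s=\sigma_s\sigma_s^*,\qquad
\mathcal Aw=\partial_tw+\operatorname{div}f_s(w)-\operatorname{div}(a_s(w)\nabla w).
$$
Then $|D_s-D|\le s$, $|b_s-b|\le Ls$ and
$$
\|f_s'-f'\|_\infty+\|\sigma_s-\sigma\|_\infty\le Cs, \tag{3.1}
$$
$$
\|f_s'\|_{W^{1,\infty}}+\|\sigma_s\|_{W^{2,\infty}}+\|b_s\|_{W^{2,\infty}}+\|a_s\|_\infty\|\nabla_x^3b_s\|_\infty\le C. \tag{3.2}
$$
When $\sigma\equiv0$, the last term is bounded because $a_s=s^2I$ and $|\nabla_x^3b_s|\le C/s$.

By Lemma 2.1, there is $s_0>0$ such that, for $s\le s_0$,
$$
|\nabla D_s|\le1,\qquad\zeta\cdot\nabla D_s\ge3-Cs\ge2\quad\text{on }\{|D|\le(M+2)s\}. \tag{3.3}
$$
We assume $s\le s_0$ from now on.

Finally, let $\chi_s=\min(1,(-D/s-4)^+)$ and $W_0=\omega*[\chi_s(u_0-b(0,\cdot))]$. The function $W_0$ vanishes on $\{D\ge-3s\}$. By Lemma 2.1,
$$
\|W_0\|_\infty\le C,\qquad\|\nabla W_0\|_{L^1}\le CK_0,\qquad\|W_0+b_s(0)-u_0\|_{L^1(\{D<s\})}\le CK_0s. \tag{3.4}
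$$

3.3. *Definition of the auxiliary equations.* Let $\beta$ be smooth and nondecreasing, with $\beta=0$ on $]-\infty,0]$, $\beta>0$ on $]0,+\infty[$ and $\beta=1$ on $[1,+\infty[$. For $\lambda>0$ and $|\theta|\le Ms$, set
$$
\kappa^\pm(\theta,x)=\lambda\beta\Big(\frac{D_s(x)\mp\theta}{s}\Big),\qquad b^\theta=b_s+\theta .
$$
The auxiliary equation, posed on $[0,T]\times\mathbb T$, is
$$
\begin{aligned}
&\mathcal Aw=-P,\qquad w(0)=W_0+b^\theta(0),\\
&\text{where }W=w-b^\theta\text{ and }P=\kappa^+\beta(W)-\kappa^-\beta(-W).
\end{aligned}\tag{3.5}
$$

Since $P$ has the sign of $W$, the maximum principle gives $|W|\le C_0$, with $C_0$ independent of $\lambda$ and $\theta$. The equation is uniformly parabolic with smooth coefficients. It therefore has a unique classical solution [Ladyzenskaja, Solonnikov and Ural'ceva (1968), Chapter V]. Schauder estimates for difference quotients show that this solution is smooth in $(t,x,\theta)$.

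We write $w_\pm$ for the solutions with $\theta=\pm Ms$.

3.4. *The remaining difficulty.* The penalty $\lambda$ must be very large, and we have no uniform bound on $\nabla^2w$. We must nevertheless bound $\nabla w$ and $\partial_\theta w$ in $L^1$, uniformly in $s$ and $\lambda$. This will give the following estimate, from which both main theorems follow.

THEOREM 3.1. *Let $v^1$ be an entropy subsolution and $v^2$ an entropy supersolution of two $s$-perturbations, with domains $O^1,O^2$ and initial data $v_0^1,v_0^2$. Then, for a.e. $t$,*
$$
\int_{O^1\cap O^2}(v^1-v^2)^+(t)\le\int_{O^1}(v_0^1-u_0)^++\int_{O^2}(u_0-v_0^2)^++CK_0s .
$$

## 4. Proof of the error estimate.

4.1. *Behavior of $w_\pm$ near the boundary.*

LEMMA 4.1. *We have $\mathcal Aw_+\ge0$ and $\mathcal Aw_-\le0$ on $\{D\le2s\}$. If $\lambda$ is large enough, then, for every $s$-perturbation,*
$$
w_-(t,y)<\tilde b(t,x)<w_+(t,y)\qquad\text{for }t\in[0,T],\ x\in\partial O,\ |x-y|\le s. \tag{4.1}
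$$

PROOF. Take $\theta=Ms$; the other case is symmetric. Since $M\ge5$, we have $\kappa^+=0$ on $\{D\le2s\}$, which proves the first claim. We also have $\kappa^-=\lambda$ on $\{D\ge-3s\}$.

Choose a smooth $g\ge0$ equal to $0$ on $\{D\ge-2s\}$ and to $C_0$ on $\{D\le-3s\}$. Set $\underline w=b^\theta-g-s$. This function does not depend on $\lambda$, and $w_+>\underline w$ at time zero.

At a first contact point, we would have $\mathcal Aw_+\le\mathcal A\underline w$ and $W=-g-s$. Since $|W|\le C_0$, such a point lies in $\{D>-3s\}$. Hence $\mathcal Aw_+\ge\lambda\beta(s)$ there. This is impossible once $\lambda\beta(s)>\|\mathcal A\underline w\|_\infty$, so $w_+>\underline w$ everywhere.

If $x\in\partial O$ and $|x-y|\le s$, then $|D(y)|\le2s$. Therefore
$$
w_+(t,y)>b_s(t,y)+(M-1)s\ge\tilde b(t,x)+(M-2-2L)s>\tilde b(t,x).\qquad\square
$$

We now fix such a $\lambda$. No constant $C$ below depends on it.

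4.2. *Estimate of the distance between $w_+$ and $w_-$.* In this subsection, we drop the subscript $s$ from $f_s,\sigma_s,a_s$. These coefficients are evaluated at $w$ unless otherwise stated, and space integrals are over $\mathbb T$.

LEMMA 4.2. *For $|\theta|\le Ms$, we have $\int_0^T\!\int|P|\le C$.*

PROOF. Let $\bar f$ and $\bar a$ be the averages of $f'$ and $a$ over the segment joining $b^\theta$ to $w$. They are smooth, $\bar a\ge0$, and
$$
\partial_tW+\operatorname{div}(\bar fW)-\nabla^2:(\bar aW)+P=-\mathcal Ab^\theta .
$$
The right-hand side is bounded by (3.2).

Multiply by $S_n(W)=\tanh(nW)$ and integrate by parts. The term $\int S_n'(W)\,\bar a\nabla W\cdot\nabla W$ is nonnegative. The other flux terms contain the factor $WS_n'(W)$, which is bounded and tends pointwise to zero. Since $P$ has the sign of $W$, the limit gives
$$\int_0^T\!\!\int|P|\le\|W_0\|_{L^1}+C.\qquad\square$$

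Write $\partial_{d+1}=\partial_\theta$ and $\partial=(\nabla,\partial_\theta)$. Set
$$
\mathcal L\phi=\partial_t\phi+\operatorname{div}(f'\phi)-\nabla^2:(a\phi),\qquad c^\pm=\kappa^\pm\beta'(\pm W),\qquad c=c^++c^- .
$$
Choose a constant $\gamma\in]0,1]$ so small that $|\mathcal L\gamma+c\gamma|\le1$. Define
$$G=\nabla W,\qquad V=(G,\partial_\theta W,\gamma).$$
The last component only serves to keep $V$ away from zero.

A variation of $b^\theta$ changes the argument of $a$ and thus produces second derivatives of $w$. The next lemma writes them in a form that carries the factor $\sigma$.

LEMMA 4.3. *There are smooth $\mathbb R^{d+2}$-valued functions $h^l$ and $R$, with $|h^l|\le C|V|$ and $|R|\le C(1+|V|)$, such that*
$$
\mathcal LV=F+\sum_{j,l}\partial_j(\sigma_{jl}h^l)+R, \tag{4.2}
$$
*where*
$$F=-\beta(W)(\partial\kappa^+,0)+\beta(-W)(\partial\kappa^-,0)-cV.$$

PROOF. Let $\alpha\le d+1$ and $e=\partial_\alpha b^\theta$. Differentiating (3.5) gives
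$$\mathcal LV_\alpha=F_\alpha-\mathcal Le.$$
By (3.2), the quantities $e$, $\partial_te$, $\nabla e$ and $a:\nabla^2e$ are bounded. Expanding $\mathcal Le$, we obtain
$$
-\mathcal Le=e\operatorname{div}(a'\nabla w)+O(1+|G|).
$$

Set $E=\sigma(\sigma')^*$, so that $a'=E+E^*$. The expression $\operatorname{div}(E(w)\nabla w)=\nabla^2:\int_0^wE$ is unchanged when $E$ is transposed. Since $E$ and $E'$ are bounded and $\nabla w=G+\nabla b_s$,
$$
e\operatorname{div}(a'\nabla w)=2e\operatorname{div}(EG)+2e\operatorname{div}(E\nabla b_s)=\operatorname{div}(2eEG)+O(1+|G|).
$$
This is the $\alpha$th component of (4.2), with $h_\alpha^l=2e\,\sigma_l'\cdot G$. For the last component, take $h_{d+2}^l=0$ and $R_{d+2}=\mathcal L\gamma+c\gamma$. $\square$

PROPOSITION 4.4. *For $t\le T$ and $|\theta|\le Ms$,*
$$
\|\nabla w(t)\|_{L^1}+\|\partial_\theta w(t)\|_{L^1}\le CK_0 .
$$
*Consequently, $\|w_+(t)-w_-(t)\|_{L^1}\le CK_0s$.*

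PROOF. Set $\Theta=N_V(x,V(t,x))$, so that $\frac{d}{dt}\int N(x,V)=\int\Theta\cdot\partial_tV$.

*Step 1: the linear part.* By homogeneity, $\Theta\cdot V=N$, $N_{VV}V=0$ and $N_{x_jV}\cdot V=N_{x_j}$. Hence $\partial_j\Theta\cdot V=N_{x_j}$. Differentiating this identity gives
$$
\partial_j\partial_k\Theta\cdot V=N_{x_jx_k}-N_{VV}(\partial_jV,\partial_kV).
$$
Put $Z^l=(\sigma_l\cdot\nabla)V$. Multiply (4.2) by $\Theta$ and move the space derivatives onto $\Theta$:
$$
\begin{aligned}
\frac{d}{dt}\int N={}&\int\Big[f'\cdot N_x+a:N_{xx}-\sum_{j,l}\sigma_{jl}N_{x_jV}\cdot h^l+\Theta\cdot R\Big]\\
&-\sum_l\int N_{VV}(Z^l,Z^l+h^l)+\int\Theta\cdot F .
\end{aligned}\tag{4.3}
$$
By (2.1) and Lemma 4.3, the first integral is at most $C(1+\int N)$.

*Step 2: the second derivatives.* Since $N_{VV}\ge0$, completing the square gives
$$
-N_{VV}(Z^l,Z^l+h^l)\le\tfrac14N_{VV}(h^l,h^l)\le C\frac{|h^l|^2}{|V|}\le CN .
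$$
As in Delarue's argument, the Hessian has disappeared, at a price that is quadratic in the variation of $\sigma$.

*Step 3: the absorption.* The vector $\partial\kappa^\pm$ is a nonnegative multiple of $(\nabla D_s,\mp1)$, and it vanishes outside $\{|D|\le(M+2)s\}$. Thus (3.3) gives $\zeta\cdot\nabla\kappa^\pm\ge|\partial\kappa^\pm|$.

Since $\Theta$ is a gradient of the norm $N(x,\cdot)$, the equality case in (2.2) yields
$$
|\Theta\cdot(\partial\kappa^\pm,0)|\le N\big(x,(\partial\kappa^\pm,0)\big)=\zeta\cdot\nabla\kappa^\pm .
$$
The inequality in (2.2) gives
$$-c\,\Theta\cdot V=-cN\le(c^+-c^-)\,\zeta\cdot G.$$
Adding these estimates, we find an exact derivative:
$$
\begin{aligned}
\Theta\cdot F&\le\beta(W)\,\zeta\cdot\nabla\kappa^++\beta(-W)\,\zeta\cdot\nabla\kappa^-+(c^+-c^-)\,\zeta\cdot\nabla W\\
&=\zeta\cdot\nabla\big[\kappa^+\beta(W)+\kappa^-\beta(-W)\big].
\end{aligned}
$$
The bracket equals $|P|$. Therefore $\int\Theta\cdot F\le\|\operatorname{div}\zeta\|_\infty\int|P|$.

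*Step 4: conclusion.* Equation (4.3) now gives
$$
\frac{d}{dt}\int N\le C\Big(1+\int N+\int|P|\Big).
$$
At time zero, $V=(\nabla W_0,0,\gamma)$. By (3.4), Lemma 4.2 and Gronwall's lemma, $\int|V(t)|\le CK_0$. This proves the first claim. The second follows by integrating over $\theta\in[-Ms,Ms]$. $\square$

4.3. *Comparison of an entropy solution with $w_\pm$.*

PROPOSITION 4.5. *Let $v$ be an entropy subsolution of an $s$-perturbation, with initial datum $v_0$. Then, for a.e. $t$,*
$$
\int_O(v-w_+)^+(t)\le\int_O(v_0-u_0)^++CK_0s .
$$
*If $v$ is a supersolution, then $\int_O(w_--v)^+(t)\le\int_O(u_0-v_0)^++CK_0s$.*

PROOF. We prove the first claim. The second follows by changing the signs of the unknowns.

Write $v=v(t,x)$, $w=w_+(t,y)$, $\omega=\omega(x-y)$ and $\tilde a=\tilde\sigma\tilde\sigma^*$. Let $X$ be the field associated with $v$, and set $Y=\sigma_s^*(w)\nabla w$. We add zero components so that $X$ and $Y$ have the same length.

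Fix a nonnegative $\chi\in C_c^\infty([0,T[)$. Fix also a smooth convex $\eta$ with $\eta=0$ on $]-\infty,0]$ and $\eta'=1$ on $[\delta,+\infty[$. Set
$$
\langle\Phi\rangle=\int_0^T\!\!\int_O\!\int\chi(t)\,\Phi\,dy\,dx\,dt,\qquad I(t)=\int_O\!\int\eta(v-w)\,\omega\,dy\,dx .
$$
Let $I_0$ be the same integral as $I$, formed with the initial data.

*Step 1: the inequality for $v$.* Extend $w_+$ to a $C^1$ function of time on $\mathbb R$, and let $(\varrho_n)$ be mollifiers in time. By (4.1) and uniform continuity, the pairs
$$
k=w_+(\tau,y),\qquad\varphi(t,x)=\chi(t)\varrho_n(t-\tau)\omega(x-y)
$$
are admissible for all $(\tau,y)$ when $n$ is large.

Apply Definition 1.1(ii) to $\eta(\cdot-k)$ and integrate over $(\tau,y)$. Integrate the term containing $\varrho_n'$ by parts in $\tau$, and let $n\to\infty$. This gives
$$
-\int_0^T\chi'I-\chi(0)I_0\le\big\langle-\eta'(v-w)\partial_tw\,\omega+\tilde q\cdot\nabla\omega+\tilde r:\nabla^2\omega-\eta''(v-w)|X|^2\omega\big\rangle, \tag{4.4}
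$$
where
$$\tilde q=\int_w^v\eta'(\xi-w)\tilde f'(\xi)\,d\xi,\qquad\tilde r=\int_w^v\eta'(\xi-w)\tilde a(\xi)\,d\xi.$$

*Step 2: the inequality for $w$.* Only points with $D(y)\le2s$ contribute, and $\mathcal Aw\ge0$ there. Multiply by $\eta'(v-w)\omega$ and integrate by parts in $y$:
$$
\langle-\eta'(v-w)\partial_tw\,\omega\rangle\le\big\langle-q\cdot\nabla\omega+r:\nabla^2\omega-\eta''(v-w)|Y|^2\omega\big\rangle, \tag{4.5}
$$
where
$$q=\int_w^v\eta'(v-\xi)f_s'(\xi)\,d\xi,\qquad r=\int_w^v\eta'(v-\xi)a_s(\xi)\,d\xi.$$

*Step 3: the coupling.* Define
$$\Psi(\xi,k)=\int_k^\xi\eta''(\xi-\xi')\sigma_s(\xi')\,d\xi',$$
which vanishes for $\xi\le k$. An integration by parts in $y$ gives
$$
\langle\eta''(v-w)X\cdot Y\,\omega\rangle=-\sum_{j,l}\langle\Psi_{jl}(v,w)X_l\,\partial_j\omega\rangle .
$$
Apply Definition 1.1(i) with $\psi=\Psi_{jl}(\cdot,k)$, using the pairs of Step 1 with $\partial_j\omega$ in place of $\omega$. After integrating over $(\tau,y)$ and letting $n\to\infty$, we get
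$$
\langle\eta''(v-w)X\cdot Y\,\omega\rangle=\langle r^\times:\nabla^2\omega\rangle,\qquad r^\times=\int_w^v\tilde\sigma(\xi)\Psi^*(\xi,w)\,d\xi .
$$
Since $|X|^2+|Y|^2\ge2X\cdot Y$, (4.4) and (4.5) imply
$$
-\int_0^T\chi'I-\chi(0)I_0\le\big\langle(\tilde q-q)\cdot\nabla\omega+(\tilde r+r-2r^\times):\nabla^2\omega\big\rangle . \tag{4.6}
$$

*Step 4: the limit $\delta\to0$.* The functions $\eta(v-w)$ tend to $(v-w)^+$. By dominated convergence and the symmetry of $\nabla^2\omega$, the right-hand side of (4.6) tends to $\langle p\cdot\nabla\omega+B:\nabla^2\omega\rangle$, where
$$
p=\mathbf 1_{\{v>w\}}\int_w^v(\tilde f'-f_s'),\qquad B=\mathbf 1_{\{v>w\}}\int_w^v(\tilde\sigma-\sigma_s)(\tilde\sigma-\sigma_s)^* .
$$
By (3.1), $p$ and $B$ are Lipschitz functions of $w$, with constants $Cs$ and $Cs^2$. Integrate once by parts in $y$. Since $\|\nabla\omega\|_{L^1}\le C/s$, Proposition 4.4 gives
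$$
|\langle p\cdot\nabla\omega+B:\nabla^2\omega\rangle|\le C\big\langle(s\omega+s^2|\nabla\omega|)|\nabla w|\big\rangle\le CK_0s\|\chi\|_\infty .
$$
Letting $\chi$ approach $\mathbf 1_{[0,t]}$, we obtain, for a.e. $t$,
$$
\int_O\!\int(v(t,x)-w_+(t,y))^+\omega\le\int_O\!\int(v_0(x)-w_+(0,y))^+\omega+CK_0s .
$$
By Proposition 4.4, replacing $y$ by $x$ in $w_+$ costs at most $CK_0s$ on each side. By (3.4), so does replacing $w_+(0)$ by $u_0$. $\square$

4.4. *Proof of Theorem 3.1.* On $O^1\cap O^2$,
$$
(v^1-v^2)^+\le(v^1-w_+)^++|w_+-w_-|+(w_--v^2)^+ .
$$
Apply Propositions 4.4 and 4.5. $\square$

4.5. *Proof of Theorems* (VV) *and* (CD).

*Uniqueness and contraction.* Let $u^1,u^2$ be entropy solutions of $\mathcal E(0)$ with bounded initial data. Apply Theorem 3.1 with any bounded $\bar u_0\in BV(\Omega)$ as reference datum, enlarging $\Lambda$ if needed. Letting $s\to0$ along a sequence gives, for a.e. $t$,
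$$
\int_\Omega(u^1-u^2)^+(t)\le\int_\Omega(u_0^1-\bar u_0)^++\int_\Omega(\bar u_0-u_0^2)^+ .
$$
Now let $\bar u_0\to u_0^2$ in $L^1$.

*Convergence and rate.* If $0<\nu'\le\nu\le s_0^2$, both viscous problems are $\sqrt\nu$-perturbations. By Lemma 2.3, Theorem 3.1 and continuity in time,
$$
\sup_{t\le T}\|u^\nu(t)-u^{\nu'}(t)\|_{L^1}\le2\|u_0-\bar u_0\|_{L^1}+C(1+\mathrm{TV}(\bar u_0))\sqrt\nu
$$
for every $\bar u_0\in BV(\Omega)$ bounded by $\Lambda$. Hence $u^\nu$ converges in $C([0,T];L^1)$ to some $u$.

If $u_0\in BV$, take $\bar u_0=u_0$ and let $\nu'\to0$ to obtain the rate. For $\nu>s_0^2$, the estimate follows from $|u^\nu|,|u|\le\Lambda$.

*The limit is an entropy solution.* Along a subsequence, the first $m$ components of $X^\nu$ converge weakly in $L^2$ to some $X$. Continuous functions of $u^\nu$ converge boundedly and in measure. Thus Definition 1.1(i) and the left-hand side of (ii) pass to the limit.

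The first $m$ components of $(\eta''(u^\nu)\varphi)^{1/2}X^\nu$ converge weakly to $(\eta''(u)\varphi)^{1/2}X$. Lower semicontinuity of the $L^2$ norm then gives (ii). The supersolution conditions are obtained in the same way.

*The $BV$ bound.* Propositions 4.4 and 4.5 show that, for a.e. $t$,
$$\|u(t)-w_+(t)\|_{L^1(\Omega)}\le CK_0s,\qquad\mathrm{TV}(w_+(t))\le CK_0.$$
Let $s\to0$ and use lower semicontinuity of the total variation. Continuity in time extends the bound to every $t$.

*Optimality.* Let $\Omega$ be a ball, and take $f=0$, $\sigma=0$, $u_0=0$ and $b(t,x)=t$ on $[0,T]$. Then $u=0$, while
$$u^\nu(T,x)=\mathbf E(T-\tau_x)^+,$$
where $\tau_x$ is the exit time from $\Omega$ of a Brownian motion with generator $\nu\Delta$ started at $x$.

If $x$ is within $\sqrt{\nu T}$ of the boundary, comparison with a supporting half-space bounds $\mathbf P\{\tau_x\le T/2\}$ below by a positive universal constant. Hence $\|u^\nu(T)-u(T)\|_{L^1}\ge C^{-1}\sqrt\nu$ for small $\nu$. This proves Theorem (VV).

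For Theorem (CD), apply Theorem 3.1 to the pairs $(v,u)$ and $(u,v)$ and add the two inequalities. $\square$

4.6. *Constant boundary data.*

PROPOSITION 4.6. *Let $b$ be constant. Then Theorem* (VV)*, and Theorem* (CD) *for perturbations with $\tilde b=b$, remain true when $f'$ and $\sigma$ are only uniformly continuous and bounded by $\Lambda$.*

PROOF. Take $b_s=b$, without cutoff. Mollify $f$ and $\sigma$ at a radius small enough for (3.1) to hold. Choose $\mu\in]0,1]$ with
$$\mu(\|f_s''\|_\infty+\|\sigma_s'\|_\infty)\le1,$$
and set $b^\theta=b+\mu\theta$. Three points of the proof change.

1. In Lemma 4.1, use $\underline w=b^\theta-g-\mu s$. For large $\lambda$, this gives $w_+>b+\mu(M-1)s>b$ on $\{D\ge-2s\}$, and symmetrically $w_-<b$.
2. In Lemma 4.2, $\mathcal Ab^\theta=0$.
3. In Lemma 4.3, $e$ is the constant $0$ or $\mu$. Thus $h_\alpha^l=2e\,\sigma_l'\cdot G$ and $R_\alpha=-ef''\cdot G$ are bounded by $C|G|$.

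Everywhere else, the uniform estimates use only (3.1) and the bounds on $f_s'$ and $\sigma_s$. The proof of Lemma 2.3 needs only that $f'$ and $\sigma$ are bounded and continuous. $\square$

## APPENDIX A: PROOFS OF LEMMAS 2.1 AND 2.2

PROOF OF LEMMA 2.1. Near a boundary point, in suitable orthonormal coordinates, $D$ is the signed distance to the boundary of an epigraph $U=\{x_d>g(x')\}$, with $g$ $K$-Lipschitz.

For $\xi$ in the cone $\mathcal C=\{\xi_d\le-K|\xi'|\}$, we have $U-\xi\subset U$. Hence $D(x+\xi)\ge D(x)$, and $\xi\cdot\nabla D\ge0$ wherever $D$ is differentiable.

The cone contains the closed ball of center $-e_d$ and radius $\rho=(1+K^2)^{-1/2}$, and $|\nabla D|=1$ a.e. Taking $\xi=-e_d-\rho\nabla D$ gives $-\partial_dD\ge\rho$. We obtain $\zeta$ by gluing the vectors $-3e_d/\rho$ with a finite partition of unity.

The volume bound follows from $|x_d-g(x')|\le|D(x)|/\rho$ in each chart. $\square$

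PROOF OF LEMMA 2.2. Convexity gives $J(y)\ge|y|$, and smoothness then forces $\min J=J(0)>0$. This proves (2.2) and the lower bound in (2.1).

The function $(y,\rho)\mapsto\rho J(y/\rho)$ is convex for $\rho>0$ and extends continuously to $\rho=0$. It is nondecreasing in $\rho$. Indeed, $J(y)-yJ'(y)$ is even, nonincreasing for $y\ge0$ and zero for $y\ge1$, so it is nonnegative.

It follows that $N(x,\cdot)$ is convex. Being even, positive away from zero and homogeneous of degree one, it is a norm. The remaining bounds follow from homogeneity and smoothness on $\{|V|=1\}$. $\square$

## APPENDIX B: PROOF OF LEMMA 2.3

For $\bar v\in L^2(]0,T[\times\Omega)$, solve the linear problem
$$
\partial_tv+f'(\bar v)\cdot\nabla v=\operatorname{div}((a(\bar v)+\nu I)\nabla v)
$$
with data $u_0$ and $b$. The maximum principle gives $|v|\le\Lambda$. For fixed $\nu$, the function $v-b$ is bounded in $L^2(H_0^1)\cap H^1(H^{-1})$, uniformly in $\bar v$. The map $\bar v\mapsto v$ is therefore compact in $L^2$, and it is continuous by uniqueness for the linear problem. Schauder's theorem gives a fixed point $u=u^\nu$.

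Let $(k,\varphi)$ be admissible. The functions $\varphi\int_k^u\psi\,(\sigma,\sqrt\nu I)^*$ and $\varphi\eta'(u)$ have zero trace on $\partial\Omega$. Integration by parts gives Definition 1.1(i). Testing the equation with $\varphi\eta'(u)$ gives (ii) with equality; the chain rule in time is justified by mollifying $u-b$ in time. The supersolution conditions follow likewise.

Finally, test the equation with $u-b$. For $\nu\le1$, the diffusion term is at least $\frac12\int|X^\nu|^2-C$. To bound the convection term, set $\Phi(z,k)=\int_0^zf(k+\xi)\,d\xi$, where we may assume $f(0)=0$. Since $\Phi(u-b,b)$ has zero trace,
$$
\int_\Omega f(u)\cdot\nabla(u-b)=-\int_\Omega\partial_k\Phi(u-b,b)\cdot\nabla b .
$$
This is bounded uniformly in $\nu$, as is $\int_\Omega(u-b)\partial_tb$. Integrating in time gives the bound on $X^\nu$. $\square$

## REFERENCES

BARDOS, C., LE ROUX, A. Y. and NÉDÉLEC, J.-C. (1979). First order quasilinear equations with boundary conditions. *Comm. Partial Differential Equations* **4** 1017–1034.

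CARRILLO, J. (1999). Entropy solutions for nonlinear degenerate problems. *Arch. Ration. Mech. Anal.* **147** 269–361.

CHEN, G.-Q. and KARLSEN, K. H. (2006). $L^1$-framework for continuous dependence and error estimates for quasilinear anisotropic degenerate parabolic equations. *Trans. Amer. Math. Soc.* **358** 937–963.

CHEN, G.-Q. and PERTHAME, B. (2003). Well-posedness for non-isotropic degenerate parabolic-hyperbolic equations. *Ann. Inst. H. Poincaré Anal. Non Linéaire* **20** 645–668.

COCKBURN, B. and GRIPENBERG, G. (1999). Continuous dependence on the nonlinearities of solutions of degenerate parabolic equations. *J. Differential Equations* **151** 231–251.

DELARUE, F. (2004). Auxiliary SDEs for homogenization of quasilinear PDEs with periodic coefficients. *Ann. Probab.* **32** 2305–2361.

DRONIOU, J., IMBERT, C. and VOVELLE, J. (2004). An error estimate for the parabolic approximation of multidimensional scalar conservation laws with boundary conditions. *Ann. Inst. H. Poincaré Anal. Non Linéaire* **21** 689–714.

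DUPUIS, P. and ISHII, H. (1991). On Lipschitz continuity of the solution mapping to the Skorokhod problem, with applications. *Stochastics Stochastics Rep.* **35** 31–62.

EYMARD, R., GALLOUËT, T. and HERBIN, R. (2002). Error estimate for approximate solutions of a nonlinear convection-diffusion problem. *Adv. Differential Equations* **7** 419–440.

FRID, H. and LI, Y. (2017). A boundary value problem for a class of anisotropic degenerate parabolic-hyperbolic equations. *Arch. Ration. Mech. Anal.* **226** 975–1008.

KOBAYASI, K. and OHWA, H. (2012). Uniqueness and existence for anisotropic degenerate parabolic equations with boundary conditions on a bounded rectangle. *J. Differential Equations* **252** 137–167.

KRYLOV, N. V. (2000). On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients. *Probab. Theory Related Fields* **117** 1–16.

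KUZNETSOV, N. N. (1976). Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation. *USSR Comput. Math. Math. Phys.* **16** 105–119.

LADYZENSKAJA, O. A., SOLONNIKOV, V. A. and URAL'CEVA, N. N. (1968). *Linear and Quasi-linear Equations of Parabolic Type*. Amer. Math. Soc., Providence, RI.

LI, Y. and WANG, Q. (2012). Homogeneous Dirichlet problems for quasilinear anisotropic degenerate parabolic-hyperbolic equations. *J. Differential Equations* **252** 4719–4741.

MASCIA, C., PORRETTA, A. and TERRACINA, A. (2002). Nonhomogeneous Dirichlet problems for degenerate parabolic-hyperbolic equations. *Arch. Ration. Mech. Anal.* **163** 87–124.

MICHEL, A. and VOVELLE, J. (2003). Entropy formulation for parabolic degenerate equations with general Dirichlet boundary conditions and application to the convergence of FV methods. *SIAM J. Numer. Anal.* **41** 2262–2293.

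OTTO, F. (1996). Initial-boundary value problem for a scalar conservation law. *C. R. Acad. Sci. Paris Sér. I Math.* **322** 729–734.

VOL'PERT, A. I. and HUDJAEV, S. I. (1969). Cauchy's problem for degenerate second order quasilinear parabolic equations. *Math. USSR-Sb.* **7** 365–387.
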